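\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\Phon}{P_{e,\mathrm{hon}}}
\newcommand{\PmalA}{P_{e,\mathrm{mal}\,\A}}
\newcommand{\PmalB}{P_{e,\mathrm{mal}\,\B}}

\begin{document}

\title{Adversary Identification in Byzantine Multiple Access Channels: A Short Proof of the Feasibility Theorem}
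\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users share a discrete memoryless multiple access channel, and one of them may be byzantine. The receiver has to recover the message of every honest user, unless it correctly names a user who has deviated. Sangwan, Bakshi, Dey and Prabhakaran showed that deterministic codes can meet this requirement at positive rates exactly when the channel is not spoofable. We give a short, self-contained proof of their theorem. A separating hyperplane turns non-spoofability into a test which looks at three codewords, always eliminates one of them, and rarely eliminates one that was honestly sent. The decoder applies this test to every conflicting triple of messages, so its output is unambiguous for any codebook. One exponential moment estimate then yields a good codebook. The proof uses no types and no information measures.
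\end{abstract}

\section{Introduction}\label{sec:intro}

A receiver which serves several devices over a common medium cannot always trust them. When one device has been taken over, it may be able to drown out the others, and the most the receiver can hope for is to learn which device is responsible. Over which channels can this be guaranteed?

Sangwan, Bakshi, Dey and Prabhakaran \cite{SBDP21,SBDP23} posed this question for a two-user multiple access channel (MAC), under the name \emph{communication with adversary identification}. At most one user is malicious, and it does not know the other user's message. No randomness is shared. The decoder may accuse a user instead of decoding, but the accusation has to be true (see Section~\ref{sec:model}). Their main theorem says that both users can have positive rates if and only if the channel is not \emph{spoofable} (Definition~\ref{def:spoof}).

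Almost all the work in that theorem is in the achievability. The proof in \cite[Appendices A--C]{SBDP23} extends the method of Csisz\'ar and Narayan \cite{CN88}. It constructs constant composition codebooks with five type-counting properties for each user and defines a decoder through divergences and conditional mutual informations. It then shows, using Pinsker's inequality, that this decoder is unambiguous, and bounds the error one joint type at a time.

We start instead from what the decoder has to accomplish. Suppose it holds a list of candidate messages for each user. It is stuck only if one list has two entries and the other has at least one. So it suffices to be able to discard one out of any three such messages. There is no need to tell which of the three was sent. The following example shows how this can be done.

\begin{example}[Binary erasure MAC]\label{ex:bec}
Let $Z=X+Y\in\{0,1,2\}$, where $X,Y\in\{0,1\}$ are the inputs of users $\A$ and $\B$. Take two words $\bm x_1,\bm x_2$ of user $\A$ and a word $\bm y$ of user $\B$, all of length $n$. Let $\Delta$ be the set of positions where $\bm x_1$ and $\bm x_2$ differ. If $|\Delta|<n/4$, eliminate $\bm x_1$; for a uniformly drawn $\bm x_1$ this case is exponentially unlikely. Otherwise, look for an output symbol $0$ or $2$ in $\Delta$. The first such symbol reveals the input of user $\A$ at its position, and we eliminate the one of $\bm x_1,\bm x_2$ which disagrees with it. If the output is $1$ throughout $\Delta$, eliminate $\bm y$. To bring this about when $\bm y$ is drawn uniformly and sent, user $\A$ would have to guess at least $n/4$ of its bits.
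\end{example}

We show that every non-spoofable channel has a test of this kind (Lemma~\ref{lem:elim}), and that any such test gives codes of positive rate (Lemma~\ref{lem:ach}).

\paragraph*{Related works}
The theorem was announced in \cite{SBDP21}, is proved in full in \cite{SBDP23}, and is restated in the recent survey \cite{CDS26}. We know of no other proof of its achievability part. It is a relative of the positivity theorems for arbitrarily varying channels \cite{CN88} and arbitrarily varying MACs \cite{AC99}. For special classes of arbitrarily varying channels, simpler decoding rules were studied in \cite{CN89}. For authentication, positive rates are obtained from a single-letter gap and a concentration inequality in \cite{BPDK26}.

Several of our ingredients are borrowed. The converse argument, the two kinds of conflicting triples, and the rule of accusing a user whose list is empty are from \cite{SBDP23}. The first step in the proof of Lemma~\ref{lem:elim} is an exact version of the approximate argument in \cite[Appendix C]{SBDP23}, which follows \cite[Lemma 4]{CN88}. Revealing the codewords in increasing and in decreasing order is a device from the proof of \cite[Lemma 3]{CN88}. The exponential moment estimate is of the kind used in \cite{Ahlswede78} and \cite[Lemma A1]{CN88}. Outside coding theory, Samet \cite{Samet98} separated several convex sets of distributions by functions which sum to zero. Building an estimator from many robust tests goes back to Le Cam \cite{LeCam73} and Birg\'e \cite{Birge83}. Ruling out one hypothesis, rather than selecting one, is studied under the name antidistinguishability (see \cite{MNW24}). We prove what we use of these ideas, and quote only the two classical facts in Section~\ref{sec:facts}.

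\paragraph*{Summary of contributions}
\begin{itemize}
\item We express non-spoofability through three single-letter scores which sum to zero, each having a positive mean when its codeword is honestly sent (Appendix~\ref{app:elim}).
\item We use these scores to decode by elimination. This proves the feasibility theorem (Theorem~\ref{thm:main}) without a lemma on the joint types of codewords and without a separate proof that the decoder is unambiguous.
\item The argument gives an explicit bound on the probability of error at finite blocklengths (Lemma~\ref{lem:ach}).
\end{itemize}

\section{System Model}\label{sec:model}

\paragraph*{Notation}
Bold letters denote sequences of length $n$, and $\log$ is to base $2$. We write $\conv$ and $\mathsf{int}$ for the convex hull and the interior. The $n$-fold memoryless extension of a conditional distribution $V$ is $V^n$. The letters $s$ and $\bm s$ stand for the input of a malicious user, whichever user that is.

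The model is that of \cite{SBDP23}. Users $\A$ and $\B$ have finite input alphabets $\cX$ and $\cY$, and the channel $W(z|x,y)$ has a finite output alphabet $\cZ$.

\begin{defn}[Adversary identifying code]\label{def:code}
An $(N_\A,N_\B,n)$ code has
\begin{enumerate}[label=(\roman*)]
\item message sets $\cM_\A=\{1,\dots,N_\A\}$ and $\cM_\B=\{1,\dots,N_\B\}$,
\item encoding maps $f_\A:\cM_\A\to\cX^n$ and $f_\B:\cM_\B\to\cY^n$, and
\item a decoding map $\phi:\cZ^n\to(\cM_\A\times\cM_\B)\cup\{\mathbf a,\mathbf b\}$.
\end{enumerate}
\end{defn}

The outputs $\mathbf a$ and $\mathbf b$ accuse user $\A$ and user $\B$ respectively. The error sets of an honest user $\A$ with message $i$, and of an honest user $\B$ with message $k$, are
\[
\cE^\A_i=\{\bm z:\phi(\bm z)\notin(\{i\}\times\cM_\B)\cup\{\mathbf b\}\},\qquad
\cE^\B_k=\{\bm z:\phi(\bm z)\notin(\cM_\A\times\{k\})\cup\{\mathbf a\}\}.
\]
Their union is $\{\bm z:\phi(\bm z)\ne(i,k)\}$. According as user $\B$, user $\A$ or neither is malicious, the average probability of error is
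\begin{align*}
\PmalB&=\max_{\bm s\in\cY^n}\frac1{N_\A}\sum_{i}W^n(\cE^\A_i\,|\,f_\A(i),\bm s),\\
\PmalA&=\max_{\bm s\in\cX^n}\frac1{N_\B}\sum_{k}W^n(\cE^\B_k\,|\,\bm s,f_\B(k)),\\
\Phon&=\frac1{N_\A N_\B}\sum_{i,k}W^n(\cE^\A_i\cup\cE^\B_k\,|\,f_\A(i),f_\B(k)).
\end{align*}
Let $P_e$ be the largest of the three.

\begin{remark}\label{rem:random}
An average is at most a maximum, so $\PmalA$ and $\PmalB$ also bound the error under any random attack which is independent of the honest user's message and input. Honest transmission is one such attack. The union bound therefore gives $\Phon\le\PmalA+\PmalB$, and so
\begin{equation}\label{eq:sum}
P_e\le\PmalA+\PmalB.
\end{equation}
\end{remark}

\begin{defn}[Capacity region]
A pair $(R_\A,R_\B)$ of non-negative rates is \emph{achievable} if there are $(\lfloor2^{nR_\A}\rfloor,\lfloor2^{nR_\B}\rfloor,n)$ codes with $P_e\to0$ as $n\to\infty$. The closure of the set of achievable pairs is the \emph{capacity region} $\cC$.
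\end{defn}

\subsection{Two classical facts}\label{sec:facts}

\begin{fact}[Separation \cite{Gordan}]\label{fact:sep}
If $\mathcal V\subset\mathbb R^d$ is finite and $0\notin\conv(\mathcal V)$, then there is a $g\in\mathbb R^d$ with $\langle g,v\rangle>0$ for all $v\in\mathcal V$.
\end{fact}

One may take for $g$ the point of $\conv(\mathcal V)$ nearest to the origin.

\begin{fact}[Hoeffding's inequality {\cite[Theorem 2]{Hoeffding}}]\label{fact:hoef}
If $U_1,\dots,U_n$ are independent random variables in $[-1,1]$, each with mean at least $\gamma>0$, then $\bbP(U_1+\dots+U_n\le0)\le e^{-n\gamma^2/2}$.
\end{fact}

\section{Feasibility of communication with adversary identification}\label{sec:feas}

\begin{defn}[Spoofable channel \cite{SBDP23}]\label{def:spoof}
The channel $W$ is \emph{$\A$-spoofable} if there are conditional distributions $Q$ and $Q'$ such that, for all $x_1,x_2\in\cX$, $y\in\cY$ and $z\in\cZ$,
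\begin{equation}\label{eq:spoof}
\sum_{s\in\cY}Q(s|x_2,y)W(z|x_1,s)
=\sum_{s\in\cY}Q(s|x_1,y)W(z|x_2,s)
=\sum_{s\in\cX}Q'(s|x_1,x_2)W(z|s,y).
\end{equation}
It is \emph{$\B$-spoofable} if the same holds with the two users interchanged, and \emph{spoofable} if it has at least one of these two properties.
\end{defn}

Condition \eqref{eq:spoof} gives one output distribution three explanations. In the first, $x_1$ was sent honestly; in the second, $x_2$; and in the third, $y$. In each, the other user attacks using the two remaining symbols. The theorem says that this is the only obstruction to positive rates.

\begin{thm}[{\cite[Section III]{SBDP23}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $W$ is $\A$-spoofable (resp.\ $\B$-spoofable), then every $(N_\A,N_\B,n)$ code with $N_\A\ge2$ (resp.\ $N_\B\ge2$) has $P_e\ge1/6$.
\item If $W$ is not spoofable, then there is an $R_0>0$ such that every rate pair in $(0,R_0)^2$ is achievable. In particular, $\mathsf{int}(\cC)\ne\emptyset$.
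\end{enumerate}
\end{thm}

By part (i), the capacity region of a spoofable channel lies on a coordinate axis. This gives the following characterization.

\begin{corollary}
The capacity region has an interior point exactly when $W$ is not spoofable.
\end{corollary}

\begin{remark}
Part (i) is stated in \cite{SBDP23} with $1/12$ in place of $1/6$. The factor of two comes only from counting ordered pairs of messages in the same argument. As in \cite{SBDP23}, part (i) also holds when the encoders use private randomness.
\end{remark}

Theorem~\ref{thm:main} is proved in Appendices~\ref{app:main} and~\ref{app:elim}. In outline, the scheme for part (ii) is as follows. Call a set of three messages a \emph{conflict} if two belong to one user and the third to the other. Given the channel output, each member of a conflict receives a score, which is a sum of $n$ single-letter terms. The three scores add up to zero, so some member has a non-positive score, and one such member is eliminated. No conflict survives whole. Hence either some user has no message left, and is accused, or each user has exactly one.

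It remains to see that an honest message usually survives. If its codeword is drawn uniformly, then its score in any conflict has a positive drift, whatever the attack and the other two codewords are. At small rates, a union bound over conflicts is therefore affordable. An exponential moment estimate makes the conclusion hold for one codebook against all attacks at once.

\section{Comparison with the earlier proof}\label{sec:comparison}

Three changes account for the difference in length.

\paragraph{The decoder}
In \cite{SBDP23}, a message is retained if some attack sequence explains it approximately, and one has to prove that three such explanations cannot coexist. This calls for a quantitative version of non-spoofability \cite[Appendix C]{SBDP23}. Here every conflict loses a member by definition. Non-spoofability is used only in its exact form, to show that three polytopes have no common point.

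\paragraph{The codebook}
In \cite{SBDP23}, the codebook is first chosen to satisfy bounds on the number of codewords, and pairs of codewords, of each joint type \cite[Appendix B]{SBDP23}. The channel noise is analysed afterwards. We average over the honest codeword and the noise together, and apply concentration directly to the error probabilities. No structural property of the codebook is needed.

\paragraph{The error analysis}
Since the scores are additive, each error event in a conflict says that a sum of independent bounded terms falls well below its mean. One use of Hoeffding's inequality replaces the analysis by joint types in \cite[Appendix A]{SBDP23}.

\section{Summary and discussions}\label{sec:summary}

We derived the feasibility theorem of \cite{SBDP23} from a separating hyperplane, Hoeffding's inequality and an exponential moment estimate. The scores used by the decoder solve a finite system of linear inequalities which depends only on $W$.

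We made no attempt to optimize the rates. The finer codebook lemma of \cite{SBDP23} also serves there to prove an inner bound on $\cC$. That is a separate result, which we have not reproved. It would be interesting to know whether other elimination tests can reach those rates, and whether decoding by elimination helps with more than two users.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin with part (i), following \cite{SBDP23}. By symmetry it is enough to treat an $\A$-spoofable channel.

\begin{lemma}[Converse]\label{lem:conv}
If $W$ is $\A$-spoofable, then every $(N_\A,N_\B,n)$ code, even with privately randomized encoders, has $3P_e\ge1-1/N_\A$. In particular, $P_e\ge1/6$ if $N_\A\ge2$.
\end{lemma}

\begin{proof}
Let $V(z|x_1,x_2,y)$ be the common value in \eqref{eq:spoof}. Draw $I,J\in\cM_\A$ and $K\in\cM_\B$ independently and uniformly. Encode them as $\bm X_1,\bm X_2,\bm Y$, with fresh private randomness each time if the encoders use any. Draw $\bm Z$ from $V^n(\cdot|\bm X_1,\bm X_2,\bm Y)$.

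By the first expression in \eqref{eq:spoof}, $(I,\bm Z)$ has the law it would have if user $\A$ sent $\bm X_1$ and user $\B$ attacked with a sequence drawn from $Q^n(\cdot|\bm X_2,\bm Y)$. This attack is independent of $(I,\bm X_1)$, so $\bbP(\bm Z\in\cE^\A_I)\le\PmalB$ by Remark~\ref{rem:random}. In the same way, the second and third expressions give $\bbP(\bm Z\in\cE^\A_J)\le\PmalB$ and $\bbP(\bm Z\in\cE^\B_K)\le\PmalA$.

If $I\ne J$, at least one of these three events occurs. Indeed, the output $\mathbf a$ is an error for $I$, the output $\mathbf b$ is an error for $K$, and a message pair is an error for $I$ or for $J$. Hence $3P_e\ge\bbP(I\ne J)=1-1/N_\A$.
\end{proof}

For part (ii) we need a test like the one in Example~\ref{ex:bec}. Consider three ways of generating a tuple $(\bm X_1,\bm X_2,\bm Y,\bm Z)$ in $\cX^n\times\cX^n\times\cY^n\times\cZ^n$.
\begin{itemize}
\item \emph{Scenario 1:} $\bm X_1$ is uniform on $\cX^n$; $\bm X_2$, $\bm Y$ and $\bm s\in\cY^n$ are constants; and $\bm Z\sim W^n(\cdot|\bm X_1,\bm s)$.
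\item \emph{Scenario 2:} $\bm X_2$ is uniform on $\cX^n$; $\bm X_1$, $\bm Y$ and $\bm s\in\cY^n$ are constants; and $\bm Z\sim W^n(\cdot|\bm X_2,\bm s)$.
\item \emph{Scenario 3:} $\bm Y$ is uniform on $\cY^n$; $\bm X_1$, $\bm X_2$ and $\bm s\in\cX^n$ are constants; and $\bm Z\sim W^n(\cdot|\bm s,\bm Y)$.
\end{itemize}
Thus, in scenario $r$, the $r$th word is drawn at random and honestly sent. The next lemma is proved in Appendix~\ref{app:elim}.

\begin{lemma}[Elimination lemma]\label{lem:elim}
If $W$ is not $\A$-spoofable, then there is a $c>0$ with the following property. For every $n$ there is a map $\psi:\cX^n\times\cX^n\times\cY^n\times\cZ^n\to\{1,2,3\}$ such that, in each scenario $r\in\{1,2,3\}$ and for every choice of its constants,
\[
\bbP\big(\psi(\bm X_1,\bm X_2,\bm Y,\bm Z)=r\big)\le2^{-cn}.
\]
\end{lemma}

\begin{lemma}[Achievability]\label{lem:ach}
If $W$ is not spoofable, then there is a $c>0$ such that, whenever $N_\A+N_\B\le2^{cn/3}$, there is an $(N_\A,N_\B,n)$ code with
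\[
P_e\le2L\Big(\frac1{N_\A}+\frac1{N_\B}\Big),\qquad\text{where } L=\log\big(6|\cX|^n+6|\cY|^n\big).
\]
\end{lemma}

This implies Theorem~\ref{thm:main}(ii) with $R_0=c/3$. For rates in $(0,R_0)$, the condition on $N_\A+N_\B$ holds for all large $n$. Both $N_\A$ and $N_\B$ grow exponentially while $L=O(n)$, so $P_e\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:ach}]
Lemma~\ref{lem:elim} gives a map $\psi$. With the users interchanged, it gives a map $\psi'$ on $\cY^n\times\cY^n\times\cX^n\times\cZ^n$. Let $c$ be the smaller of the two constants, and put $N=N_\A+N_\B$.

\emph{Encoding.} Draw all codewords $f_\A(i)\in\cX^n$ and $f_\B(k)\in\cY^n$ independently and uniformly. We will fix one realization at the end.

\emph{Decoding.} On receiving $\bm z$, examine every conflict, regardless of the outcomes of the others.
\begin{itemize}
\item A conflict of messages $i<j$ of user $\A$ and $k$ of user $\B$ eliminates $i$, $j$ or $k$ according as $\psi(f_\A(i),f_\A(j),f_\B(k),\bm z)$ is $1$, $2$ or $3$.
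\item A conflict of messages $k<l$ of user $\B$ and $i$ of user $\A$ eliminates $k$, $l$ or $i$ according as $\psi'(f_\B(k),f_\B(l),f_\A(i),\bm z)$ is $1$, $2$ or $3$.
\end{itemize}
Let $D_\A$ and $D_\B$ be the sets of messages of the two users which no conflict eliminates. If both are non-empty, then both are singletons, since otherwise all three members of some conflict would have survived. So we may define
\[
\phi(\bm z)=\begin{cases}
\mathbf a&\text{if }D_\A=\emptyset,\\
\mathbf b&\text{if }D_\A\ne\emptyset\text{ and }D_\B=\emptyset,\\
(i,k)&\text{if }D_\A=\{i\}\text{ and }D_\B=\{k\}.
\end{cases}
\]
If $i\in D_\A$, then $\bm z\notin\cE^\A_i$. If $k\in D_\B$, then $\bm z\notin\cE^\B_k$. Thus an honest user suffers an error only if its message is eliminated.

\emph{Analysis for one attack.} Fix an attack $\bm s\in\cY^n$ of user $\B$. For given codebooks and $\bm Z\sim W^n(\cdot|f_\A(i),\bm s)$, let $u_i$ be the probability that $i\in\cM_\A$ is eliminated by some conflict in which it is the largest message of user $\A$. Define $v_i$ in the same way with ``smallest'' in place of ``largest''. A conflict has at most two messages of user $\A$, so every conflict containing $i$ is covered, and
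\begin{equation}\label{eq:split}
\sum_iW^n(\cE^\A_i\,|\,f_\A(i),\bm s)\le\sum_iu_i+\sum_iv_i.
\end{equation}

As functions of the codebooks, $u_i$ and $v_i$ are random variables in $[0,1]$. Let $\cF_i$ consist of $f_\A(1),\dots,f_\A(i-1)$ and all codewords of user $\B$. It determines $u_1,\dots,u_{i-1}$. Given $\cF_i$, the word $f_\A(i)$ is uniform, and the other two codewords of each conflict counted in $u_i$ are constants. This is scenario~2 for $\psi$ or scenario~3 for $\psi'$. There are at most $N^2$ such conflicts, so Lemma~\ref{lem:elim} and the union bound give
\[
\bbE[u_i\,|\,\cF_i]\le N^2\,2^{-cn}\le1/N.
\]
Since $2^u\le1+u$ on $[0,1]$, we get $\bbE[2^{u_i}\,|\,\cF_i]\le1+1/N$. Applying this for $i=N_\A,N_\A-1,\dots,1$ in turn,
\[
\bbE\big[2^{\sum_iu_i}\big]\le(1+1/N)^{N_\A}<3.
\]
Revealing the codewords of user $\A$ in the opposite order, with scenario~1 in place of scenario~2, gives the same bound for $\sum_iv_i$.

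\emph{All attacks at once.} We have attached two sums to each attack of user $\B$. Interchanging the users attaches two sums to each attack of user $\A$. In all there are $2|\cX|^n+2|\cY|^n$ sums $T$, each with $\bbE[2^T]<3$. Hence
\[
\bbE\Big[\sum_T2^T\Big]<6|\cX|^n+6|\cY|^n=2^L,
\]
and some realization of the codebooks has $T<L$ for all of them. Fix this realization. By \eqref{eq:split} and its counterpart for the other user, $\PmalB\le2L/N_\A$ and $\PmalA\le2L/N_\B$. The lemma follows from \eqref{eq:sum}.
\end{proof}

\section{Proof of Lemma~\ref{lem:elim}}\label{app:elim}

\begin{proof}
Let $\Omega=\cX\times\cX\times\cY\times\cZ$. Let $\cP_r$ be the finite set of distributions on $\Omega$ which arise in scenario $r$ when $n=1$, one for each choice of the constants.

\emph{Step 1: The sets $\conv(\cP_1)$, $\conv(\cP_2)$ and $\conv(\cP_3)$ have no common point.}
Suppose $P$ lies in all three. Exchanging the coordinates $x_1$ and $x_2$ swaps $\cP_1$ with $\cP_2$ and maps $\cP_3$ to itself, so the image of $P$ also lies in all three. Averaging the two, we may assume that $P$ is symmetric in $x_1$ and $x_2$. Membership in $\conv(\cP_1)$ and $\conv(\cP_3)$ means that, for some probability distributions $q$ and $q'$ on the constants,
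\begin{equation}\label{eq:hull}
P(x_1,x_2,y,z)=\frac1{|\cX|}\sum_{s\in\cY}q(x_2,y,s)W(z|x_1,s)
=\frac1{|\cY|}\sum_{s\in\cX}q'(x_1,x_2,s)W(z|s,y).
\end{equation}
Summing over $z$, the marginals satisfy
\begin{equation}\label{eq:marg}
P(x_1,x_2,y)=\frac{q(x_2,y)}{|\cX|}=\frac{q'(x_1,x_2)}{|\cY|}.
\end{equation}
This quantity depends neither on $x_1$ nor on $y$, and by symmetry it does not depend on $x_2$. It is therefore a positive constant. Dividing \eqref{eq:hull} by \eqref{eq:marg},
\[
P(z|x_1,x_2,y)=\sum_{s\in\cY}q(s|x_2,y)W(z|x_1,s)=\sum_{s\in\cX}q'(s|x_1,x_2)W(z|s,y)
\]
for all $x_1,x_2,y,z$. The left side is symmetric in $x_1$ and $x_2$, so it also equals $\sum_sq(s|x_1,y)W(z|x_2,s)$. This is \eqref{eq:spoof}, which contradicts the hypothesis.

\emph{Step 2: Three scores which sum to zero.}
In $\mathbb R^\Omega\times\mathbb R^\Omega$, consider the finite set
\[
\mathcal V=\{(P,0):P\in\cP_1\}\cup\{(0,P):P\in\cP_2\}\cup\{(-P,-P):P\in\cP_3\}.
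\]
If $0\in\conv(\mathcal V)$, then $\lambda_1P_1=\lambda_2P_2=\lambda_3P_3$ for some $P_r\in\conv(\cP_r)$ and weights $\lambda_r\ge0$ with sum $1$. Summing over $\Omega$ shows that each weight is $1/3$. Then $P_1=P_2=P_3$, which Step~1 excludes.

Fact~\ref{fact:sep} therefore gives a pair $(g_1,g_2)$ of functions on $\Omega$ whose inner product with every element of $\mathcal V$ is positive. Put $g_3=-g_1-g_2$, and scale the three functions by a common positive factor so that they take values in $[-1,1]$. Since $\mathcal V$ is finite, there is a $\gamma>0$ such that
\begin{equation}\label{eq:scores}
g_1+g_2+g_3=0\qquad\text{and}\qquad\bbE_P[g_r]\ge\gamma\quad\text{for all }r\text{ and all }P\in\cP_r.
\end{equation}

\emph{Step 3: The test.}
Given $(\bm x_1,\bm x_2,\bm y,\bm z)$, let
\[
G_r=\sum_{t=1}^ng_r(x_{1,t},x_{2,t},y_t,z_t),\qquad r=1,2,3.
\]
These numbers sum to zero, so we may define $\psi$ to be the least $r$ with $G_r\le0$. In scenario $r$, the $n$ tuples $(X_{1,t},X_{2,t},Y_t,Z_t)$ are independent, and each has a distribution in $\cP_r$. By \eqref{eq:scores} and Fact~\ref{fact:hoef},
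\[
\bbP(\psi=r)\le\bbP(G_r\le0)\le e^{-n\gamma^2/2}.
\]
The lemma holds with $c=\gamma^2/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SBDP21}
N.~Sangwan, M.~Bakshi, B.~K. Dey, and V.~M. Prabhakaran, ``Communication with adversary identification in Byzantine multiple access channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2021. arXiv:2105.03380.

\bibitem{SBDP23}
N.~Sangwan, M.~Bakshi, B.~K. Dey, and V.~M. Prabhakaran, ``Byzantine multiple access channels --- Part II: Communication with adversary identification,'' arXiv:2309.11174, 2023.

\bibitem{CN88}
I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~2, pp.~181--193, 1988.

\bibitem{CDS26}
M.~Cai, C.~Deppe, and N.~Sangwan, ``Communication with adversarial users: Byzantine models in multi-user information theory,'' arXiv:2611.01678, 2026.

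\bibitem{AC99}
R.~Ahlswede and N.~Cai, ``Arbitrarily varying multiple-access channels. I. Ericson's symmetrizability is adequate, Gubner's conjecture is true,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, pp.~742--749, 1999.

\bibitem{CN89}
I.~Csisz\'ar and P.~Narayan, ``Capacity and decoding rules for classes of arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~4, pp.~752--769, 1989.

\bibitem{BPDK26}
M.~Bakshi, V.~M. Prabhakaran, B.~K. Dey, and O.~Kosut, ``Authentication over arbitrarily varying channels with causal adversaries,'' arXiv:2608.28939, 2026.

\bibitem{Ahlswede78}
R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~44, pp.~159--175, 1978.

\bibitem{Samet98}
D.~Samet, ``Common priors and separation of convex sets,'' \emph{Games Econ. Behav.}, vol.~24, pp.~172--174, 1998.

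\bibitem{LeCam73}
L.~Le~Cam, ``Convergence of estimates under dimensionality restrictions,'' \emph{Ann. Statist.}, vol.~1, pp.~38--53, 1973.

\bibitem{Birge83}
L.~Birg\'e, ``Approximation dans les espaces m\'etriques et th\'eorie de l'estimation,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~65, pp.~181--237, 1983.

\bibitem{MNW24}
H.~K. Mishra, M.~Nussbaum, and M.~M. Wilde, ``On the optimal error exponents for classical and quantum antidistinguishability,'' \emph{Lett. Math. Phys.}, vol.~114, 2024.

\bibitem{Gordan}
P.~Gordan, ``Ueber die Aufl\"osung linearer Gleichungen mit reellen Coefficienten,'' \emph{Math. Ann.}, vol.~6, pp.~23--28, 1873.

\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp.~13--30, 1963.

\end{thebibliography}

\end{document}
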